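\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fin}{\hfill$\diamond$\par\medskip}

\begin{document}

\begin{center}
{\bf Multiplicative controllability between sign-changing states:\\
a short proof by one explicit trajectory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cannarsa, Floridia and Khapalov proved that a semilinear heat equation on an interval can be steered approximately, through its reaction coefficient, between any two states that change sign equally many times and in the same order. We give a short proof of their theorem. A polynomial whose roots travel along straight lines, multiplied by an explicit positive factor, is an exact trajectory of the system, and a single energy inequality does the rest. The proof works in any prescribed time and also applies in higher dimensions.
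\end{abstract}

\section{Introduction}

This note concerns the approximate controllability of the problem
\begin{equation}\label{eq}
\begin{cases}
u_t=u_{xx}+v(x,t)u+f(u) & \text{in } Q_T=(0,1)\times(0,T),\\
u(0,t)=u(1,t)=0, & t\in(0,T),\\
u(\cdot,0)=u_0\in H^1_0(0,1),
\end{cases}
\end{equation}
where $f$ is Lipschitz, $f(0)=0$, and the control is the coefficient $v\in L^\infty(Q_T)$.

Such a control easily changes the amplitude of the state: applying $v=\phi(x)/h$ for a short time $h$ multiplies $u$ approximately by $e^{\phi}$. This device is due to Khapalov (see \cite{KhBook}). It underlies the controllability results between states of equal sign of Ouzahra \cite{Ou}, Floridia \cite{Fl}, and Duca, Pozzoli and Urbani \cite{DPU}. Moving a zero of $u$ is harder, since the control term vanishes there.

For $f=0$, Cannarsa and Khapalov \cite{CK} moved the zeros by a continuation argument. The semilinear theorem is due to Cannarsa, Floridia and Khapalov \cite[Theorem 1]{CFK}. They displace the zeros a little at a time, restarting the uncontrolled equation from specially prepared data. To show that the process terminates they use Schauder estimates, differential equations for the zero curves, stopping times, and a case analysis that keeps the curves apart. Floridia, Nitsch and Trombetti \cite{FNT} carried this scheme over to degenerate equations. Khapalov \cite{Kh20} later proposed a spectral method, which treats $f=0$ under additional assumptions on the position of the zeros (see Remark 3.9 there).

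Here the motion of the zeros is prescribed from the start. Let $P(\cdot,t)$ be a polynomial whose roots move at constant speeds from the zeros of $u_0$ to those of the target. Our main observation is that
\begin{equation}\label{key}
W=P\,\exp\left(\frac{P\,(P_t-P_{xx})}{2\,(P^2+P_x^2)}\right)
\end{equation}
solves the equation in \eqref{eq} exactly, with a bounded coefficient. It then suffices to reach $W$ by one change of amplitude, follow it, and reach the target by a second change of amplitude. Formula \eqref{key} takes the place of the whole iteration of \cite{CFK}. We use no Schauder theory, maximum principle or spectral theory, and the only fact about parabolic equations that we quote is the well-posedness of \eqref{eq}.

Several ingredients are borrowed. Theorem \ref{amp} below is a version of Khapalov's device and of \cite[Theorem 3]{CFK}; we prove it by comparison with the pure reaction flow, as in \cite[Section 2.2]{DPU}. Reading off the coefficient from a prescribed state is known in the stationary form $v=-w''/w$ (see \cite{Kh02,Kh20}). Writing $f(u)$ as a bounded multiple of $u$ appears in \cite[Remark 2.1]{CFK}, and an exponential factor is the classical way to trade a drift for a potential. To our knowledge, the use of \eqref{key} to transport the zeros is new.

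\subsubsection*{Outline of the paper}
Section 2 contains the statements and the energy inequality. In Section 3 we formulate two tools, Theorems \ref{traj} and \ref{amp}, and deduce the main result from them. They are proved in Sections 4 and 5.

\section{Problem formulation and results}

Throughout, $f:\R\to\R$ has Lipschitz constant $L$ and $f(0)=0$.

\subsubsection*{Functional setting and well-posedness}
We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and $\|\cdot\|_{-1}$ for the norm of $H^{-1}(0,1)$ dual to the norm $\|w_x\|$ of $H^1_0(0,1)$. Thus $\|w_{xx}\|_{-1}\le\|w_x\|$ and $\|w\|_{-1}\le\|w\|$. It is classical (see \cite[Sections 7.1 and 9.2]{Ev}) that for every $v\in L^\infty(Q_T)$ problem \eqref{eq} has a unique solution
$$u\in H^1(0,T;L^2(0,1))\cap C([0,T];H^1_0(0,1)).$$
All our estimates come from the following standard inequality.

\begin{lem}\label{energy}
Let $u$ solve \eqref{eq}, let $0\le s<s'\le T$, and suppose that $|v|\le M$ on $(0,1)\times(s,s')$. Given $U\in C^1([s,s'];H^1_0(0,1))$, define its residual by $r=U_t-U_{xx}-vU-f(U)$. Then
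$$\|u(\cdot,s')-U(\cdot,s')\|\le e^{(M+L)(s'-s)}\left[\|u(\cdot,s)-U(\cdot,s)\|+\Big(\int_s^{s'}\|r\|_{-1}^2\,dt\Big)^{1/2}\right].$$
\end{lem}

\noindent{\bf Proof.} The difference $z=u-U$ satisfies $z_t=z_{xx}+vz+f(u)-f(U)-r$. Testing with $z$ gives
$$\frac{d}{dt}\|z\|^2\le-2\|z_x\|^2+2(M+L)\|z\|^2+2\|r\|_{-1}\|z_x\|\le 2(M+L)\|z\|^2+\|r\|_{-1}^2 .$$
Apply Gronwall's inequality and take square roots.\fin

\subsubsection*{Problem formulation}
The classes of states and controls are those of \cite{CFK}.

\begin{defn}
Two functions $u_0,u^*\in H^1_0(0,1)$ have $n\ge0$ changes of sign in the same order if there are $\lambda\in\{-1,1\}$ and points
$$0=x^0_0<x^0_1<\dots<x^0_{n+1}=1,\qquad 0=x^*_0<x^*_1<\dots<x^*_{n+1}=1$$
such that, for $l=0,\dots,n$,
\begin{equation}\label{signs}
\lambda(-1)^lu_0>0\ \text{ on }(x^0_l,x^0_{l+1}),\qquad
\lambda(-1)^lu^*>0\ \text{ on }(x^*_l,x^*_{l+1}).
\end{equation}
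\end{defn}

\begin{defn}
A control $v\in L^\infty(Q_T)$ is piecewise static if $[0,T]$ can be divided into finitely many intervals on each of which $v$ depends on $x$ only.
\end{defn}

\begin{thm}\label{main}
Let $u_0,u^*\in H^1_0(0,1)$ have $n$ changes of sign in the same order. For every $T>0$ and every $\eta>0$ there is a piecewise static control $v\in L^\infty(Q_T)$ for which the solution of \eqref{eq} satisfies
$$\|u(\cdot,T)-u^*\|\le\eta .$$
\end{thm}

\begin{rem}\rm
This contains \cite[Theorem 1]{CFK}, where $T$ depends on $\eta,u_0,u^*$ and $f$ is also assumed differentiable at $0$.
\end{rem}

\subsection{Further results}
The argument does not depend on the dimension once a function like $P$ is available. In the next statement $\Omega\subset\R^d$ is a smooth bounded domain, and \eqref{eq} is posed in $\Omega$, with $\Delta u$ in place of $u_{xx}$ and $u=0$ on $\partial\Omega$.

\begin{prop}\label{multi}
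Let $P\in C^\infty(\overline\Omega\times[0,T])$ vanish on $\partial\Omega\times[0,T]$ and satisfy $P^2+|\nabla_xP|^2>0$ on $\overline\Omega\times[0,T]$. If $u_0,u^*\in H^1_0(\Omega)\cap L^\infty(\Omega)$ satisfy $u_0P(\cdot,0)>0$ and $u^*P(\cdot,T)>0$ a.e., then the conclusion of Theorem \ref{main} holds in $L^2(\Omega)$.
\end{prop}

The proof is at the end of Section 5. The hypothesis excludes interior nodal surfaces that meet the boundary, such as the hyperplanes of \cite{Kh20}.

\section{Control strategy for the proof of the main result}

We divide the time interval as
$$[0,T]=[0,h]\cup[h,T-h]\cup[T-h,T],$$
with $h$ small. The zeros are moved on the middle interval, and the amplitude is adjusted on the other two.

\subsection{A trajectory that moves the points of sign change}

\begin{thm}\label{traj}
Let $u_0,u^*$ be as in Theorem \ref{main} and let $T>0$. There are $W,c\in C^\infty(\overline Q_T)$ such that
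$$W_t=W_{xx}+cW\ \text{ in }\overline Q_T,\qquad W(0,t)=W(1,t)=0\ \text{ for }t\in[0,T],$$
and such that $u_0W(\cdot,0)>0$ and $u^*W(\cdot,T)>0$ a.e.\ in $(0,1)$.
\end{thm}

\subsection{Steering between states of the same sign}

\begin{thm}\label{amp}
Let $a,b\in H^1_0(0,1)$ satisfy $ab>0$ a.e., and let $\ve>0$. There are $\phi\in L^\infty(0,1)$ and $C>0$ with the following property. Whenever $0\le s<s+h\le T$ and $u$ solves \eqref{eq} with a control equal to $\phi(x)/h$ for $s<t<s+h$, we have
$$\|u(\cdot,s+h)-b\|\le\ve+e^{\|\phi\|_\infty+Lh}\Big(\|u(\cdot,s)-a\|+C\sqrt h\Big).$$
\end{thm}

\subsection{Proof of Theorem \ref{main}}\label{secmain}

{\bf Step 1:} {\it The control.} Take $W,c$ from Theorem \ref{traj}. Set $V=c-f(W)/W$ where $W\ne0$, and $V=c$ where $W=0$. Then $|V|\le M:=\|c\|_\infty+L$, the function $V$ is continuous wherever $W\neq0$, and
\begin{equation}\label{Weq}
W_t=W_{xx}+VW+f(W).
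\end{equation}
Put $K=e^{(M+L)T}$. Let $\psi$ be the function given by Theorem \ref{amp} for $a=W(\cdot,T)$, $b=u^*$ and accuracy $\eta/3$. Then let $\phi$ be the one given for $a=u_0$, $b=W(\cdot,0)$ and accuracy
$$\ve=\frac{\eta}{3Ke^{\|\psi\|_\infty}} .$$
For an integer $N\ge3$ and $h=T/N$, define the piecewise static control
$$v_h(x,t)=\begin{cases}
\phi(x)/h, & 0\le t\le h,\\
V(x,kh), & kh<t\le(k+1)h,\quad k=1,\dots,N-2,\\
\psi(x)/h, & T-h<t\le T,
\end{cases}$$
and let $u_h$ be the corresponding solution of \eqref{eq}. From now on only $N$ varies, and $o(1)$ refers to $N\to\infty$.

\smallskip\noindent
{\bf Step 2:} {\it Reaching $W$.} By Theorem \ref{amp} on $[0,h]$ and the continuity of $W$,
\begin{equation}\label{one}
\|u_h(\cdot,h)-W(\cdot,h)\|\le\ve+o(1).
\end{equation}

\noindent
{\bf Step 3:} {\it Following $W$.} By \eqref{Weq}, the residual of $W$ for $h<t<T-h$ is $r_h=(V-v_h)W$. Extend it by zero to $Q_T$. It is bounded by $2M\|W\|_\infty$, it vanishes where $W=0$, and it tends to zero at every other point by the continuity of $V$. Hence $r_h\to0$ in $L^2(Q_T)$. Lemma \ref{energy} on $[h,T-h]$ with $U=W$, together with \eqref{one} and the continuity of $W$, gives
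\begin{equation}\label{two}
\|u_h(\cdot,T-h)-W(\cdot,T)\|\le K\ve+o(1).
\end{equation}

\noindent
{\bf Step 4:} {\it Reaching $u^*$.} By Theorem \ref{amp} on $[T-h,T]$ and \eqref{two},
$$\|u_h(\cdot,T)-u^*\|\le\frac\eta3+e^{\|\psi\|_\infty}K\ve+o(1)=\frac{2\eta}3+o(1).$$
So $v=v_h$ has the required property when $N$ is large.\fin

\section{Proof of Theorem \ref{traj}}\label{sectraj}

{\bf Step 1:} {\it A polynomial with the right signs.} Define
$$\xi_l(t)=\Big(1-\frac tT\Big)x^0_l+\frac tT\,x^*_l\quad(l=0,\dots,n+1),\qquad
P(x,t)=\lambda\,x\prod_{l=1}^{n+1}\big(\xi_l(t)-x\big).$$
For every $t\in[0,T]$ we have $0=\xi_0(t)<\xi_1(t)<\dots<\xi_{n+1}(t)=1$. Thus $P$ vanishes at $x=0$ and $x=1$, and has the sign $\lambda(-1)^l$ on $(\xi_l(t),\xi_{l+1}(t))$. By \eqref{signs}, $u_0P(\cdot,0)>0$ and $u^*P(\cdot,T)>0$ a.e. Since the roots are simple, $P^2+P_x^2>0$ on $\overline Q_T$.

\smallskip\noindent
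{\bf Step 2:} {\it The exponential factor.} The functions
$$q=\frac{P_t-P_{xx}}{P^2+P_x^2},\qquad g=\frac{qP}{2},\qquad W=e^gP$$
are therefore smooth on $\overline Q_T$, and $W$ has the same zeros and signs as $P$. By the product rule,
$$e^{-g}(W_t-W_{xx})=\big(P_t-P_{xx}-2g_xP_x\big)+\big(g_t-g_{xx}-g_x^2\big)P .$$
The first bracket is also a smooth multiple of $P$:
$$P_t-P_{xx}-2g_xP_x=q\,(P^2+P_x^2)-(q_xP+qP_x)P_x=(qP-q_xP_x)\,P .$$
Hence $W_t-W_{xx}=cW$, with $c=qP-q_xP_x+g_t-g_{xx}-g_x^2\in C^\infty(\overline Q_T)$.\fin

\begin{rem}\rm
A simple zero of a smooth solution moves with velocity $-u_{xx}/u_x$, whatever the control. In \cite[Section 4]{CFK} this velocity is set at each restart and its subsequent drift is estimated. The factor $e^g$ makes it equal to $\dot\xi_l$ at all times.
\end{rem}

\section{Proof of Theorem \ref{amp}}

{\bf Step 1:} {\it Choice of $\phi$.} For $\delta\in(0,1)$ let
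$$\phi=\ln\frac{|b|+\delta}{|a|+\delta}\in H^1(0,1)\cap L^\infty(0,1),
\qquad\text{so that}\qquad e^\phi a=\frac{a}{|a|+\delta}\,\big(|b|+\delta\big).$$
We have $|e^\phi a|\le|b|+1$. Since $ab>0$ a.e., we also have $e^\phi a\to b$ a.e.\ as $\delta\to0$. By dominated convergence we can fix $\delta$ so that $\|e^\phi a-b\|\le\ve$.

\smallskip\noindent
{\bf Step 2:} {\it Comparison with the pure reaction flow.} The curve $A(\theta)=e^{\theta\phi}a$ belongs to $C^1([0,1];H^1_0(0,1))$, because $A(\theta)_x=e^{\theta\phi}(a_x+\theta a\phi_x)$ and $a,\phi$ are bounded. On $[s,s+h]$ take $U(\cdot,t)=A((t-s)/h)$. Then $U_t=vU$, so the residual is $r=-U_{xx}-f(U)$, and
$$\|r\|_{-1}\le C:=\max_{0\le\theta\le1}\big(\|A(\theta)_x\|+L\|A(\theta)\|\big).$$
This constant does not depend on $s$, $h$ or $u$. Lemma \ref{energy} with $M=\|\phi\|_\infty/h$ gives
$$\|u(\cdot,s+h)-e^\phi a\|\le e^{\|\phi\|_\infty+Lh}\Big(\|u(\cdot,s)-a\|+C\sqrt h\Big).$$
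Together with Step 1, this proves Theorem \ref{amp}, and the proof of Theorem \ref{main} is complete.\fin

\noindent{\bf Proof (of Proposition \ref{multi}).} The hypothesis replaces Step 1 of Section \ref{sectraj}. The computation of Step 2 holds with $g=qP/2$, $W=e^gP$ and
$$q=\frac{P_t-\Delta P}{P^2+|\nabla P|^2},\qquad
c=qP-\nabla q\cdot\nabla P+g_t-\Delta g-|\nabla g|^2 .$$
Well-posedness and Lemma \ref{energy} are unchanged. The proof of Theorem \ref{amp} applies to $a,b\in H^1_0(\Omega)\cap L^\infty(\Omega)$, with the Poincar\'e constant of $\Omega$ entering $C$. The four functions $u_0$, $u^*$, $W(\cdot,0)$, $W(\cdot,T)$ belong to this space, so Section \ref{secmain} applies as written.\fin

\end{document}
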